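\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,booktabs,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pc}{\mathrel{\prec\!\!\!\cdot\,}}

\begin{document}
\title{The classification of toric Richardson varieties by circular posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all Richardson varieties of type $A$, smooth or singular, that are toric for the maximal torus. The indecomposable ones come from posets on a circle satisfying two explicit conditions, and every such poset occurs. In every Lie type, we show that the smooth toric Richardson varieties are exactly the Bott manifolds attached to linearly independent sequences of roots. In type $A$ we enumerate the smooth ones and the smooth Fano ones, and we answer a question of Lee, Masuda and Park in the negative.
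\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $G$ be a connected complex reductive group with opposite Borel subgroups $B,B^-$, maximal torus $\mathbb T=B\cap B^-$ and Weyl group $W$. For $v\le w$ in $W$, the Richardson variety $X^v_w=\overline{BwB/B}\cap\overline{B^-vB/B}$ has dimension $\ell(w)-\ell(v)$. Throughout the paper, we call it \emph{toric} if $\mathbb T$ has a dense orbit in it.

There are good tests for whether a given pair $(v,w)$ is toric \cite{TW,LMP21,CS,MT}. Recent work also treats larger tori \cite{GKS,BGS} and shows that Bruhat intervals which are lattices are face lattices of polytopes \cite{BGS,GG}. These results do not say \emph{which} toric varieties occur. That question has been answered for special families. Lee, Masuda and Park classified toric Schubert varieties \cite{LMP26}. In \cite{LMP23} they classified the varieties of \emph{Catalan type}, which arise from the pairs with $wv^{-1}=s_1\cdots s_n$ or $s_n\cdots s_1$ and $\ell(w)-\ell(v)=n$. The varieties attached to general Coxeter elements are related to noncrossing partitions and polypositroids in \cite{BGNST,BGST}. Further Boolean intervals are constructed in \cite{ELPSW,Elek,GY}.

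In this paper, we give the complete answer in type $A$, and the complete answer for smooth varieties in all types. Place the elements of a finite poset $(P,\prec)$ on an oriented circle. Two pairs of elements \emph{cross} if they consist of four distinct elements that alternate around the circle.

\begin{definition}\label{def:circular}
A connected poset $P$ on an oriented circle is \emph{circular} if the following hold.
\begin{enumerate}
\item[(C1)] If $a\prec b$, $a'\prec b'$, and $\{a,b\}$ crosses $\{a',b'\}$, then $a\prec b'$ and $a'\prec b$.
\item[(C2)] No order-convex subset $U\subset P$ contracts onto an alternating square. That is, $U$ cannot be cut, in its induced cyclic order, into consecutive arcs $A_1,B_1,A_2,B_2$ that are connected subposets, such that each $A_i$ has an element below an element of each $B_j$, and every relation between different arcs goes from some $A_i$ up to some $B_j$.
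\end{enumerate}
Isomorphisms are required to preserve both the partial order and the cyclic order.
\end{definition}

In Section~\ref{sec:circular} we attach to $P$ an explicit collection of cones $\Sigma_P$, and we define finitely many \emph{switches} of $P$. The opposite poset $P^{\op}$ carries the same cyclic order as $P$.

\begin{theorem}\label{thm:A}
\begin{enumerate}
\item For every circular poset $P$ with $n+1\ge2$ elements, $\Sigma_P$ is a fan, and its toric variety $X(P)$ is isomorphic to an $n$-dimensional toric Richardson variety in $\mathrm{GL}_{n+1}(\C)/B$.
\item The toric Richardson varieties of type $A$ are exactly the products of varieties $X(P)$.
\item The toric variety $X(P)$ is indecomposable. It is smooth if and only if the Hasse diagram of $P$ is a tree. We have $X(P)\cong X(P')$ if and only if $P'$ or $(P')^{\op}$ is isomorphic to a switch of $P$.
\end{enumerate}
\end{theorem}

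The main point is the existence statement (1). The proof also identifies the underlying posets: the toric Bruhat intervals of symmetric groups are exactly the products of face lattices of the cones $\operatorname{Cone}(e_a-e_b\mid a\prec b)$, with $P$ circular.

For the second result, let $\beta=(\beta_1,\dots,\beta_n)$ be a sequence of roots of $G$. Let $Y(\beta)$ be the Bott manifold, of the kind studied by Grossberg and Karshon \cite{GK}, whose fan has ray generators $u_k,u_k^-$ for $1\le k\le n$. Here $u_1,\dots,u_n$ is a lattice basis,
\begin{equation}\label{eq:bott}
u_k+u_k^-=-\sum_{j>k}\langle\beta_j,\beta_k^\vee\rangle\,u_j,
\end{equation}
and a set of rays spans a cone if and only if it contains no pair $\{u_k,u_k^-\}$.

\begin{theorem}\label{thm:B}
For every $G$, the smooth toric Richardson varieties in $G/B$ are, up to isomorphism, exactly the varieties $Y(\beta)$ with $\beta$ a linearly independent sequence of roots.
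\end{theorem}

Lee, Masuda and Park end \cite{LMP23} with two questions. One asks for a combinatorial description in other Lie types, and Theorem~\ref{thm:B} supplies one for all smooth toric Richardson varieties. The other asks whether every smooth toric Fano Richardson variety is a product of varieties of Catalan type. The answer is no, and we find all the exceptions in type $A$. Let $b_n$ be the Wedderburn--Etherington numbers, so that $b_{n+1}$ counts unordered binary trees with $n$ vertices.

\begin{theorem}\label{thm:C}
The indecomposable smooth toric Richardson varieties of type $A$ and dimension $n$ are classified by the sorting trees with $n$ vertices of Section~\ref{sec:fano}, up to reversing all signs. Their number $r_n$ is given by \eqref{eq:gf}. Exactly $2b_{n+1}-b_n$ of them are Fano, and $b_{n+1}$ of these are of Catalan type.
\end{theorem}

\begin{table}[h]
\begin{tabular}{l|rrrrrr}
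\toprule
$n$&1&2&3&4&5&6\\ \midrule
smooth&1&1&5&16&83&412\\
smooth Fano&1&1&3&4&9&16\\
Catalan type&1&1&2&3&6&11\\ \bottomrule
\end{tabular}
\caption{Indecomposable toric Richardson varieties of type $A$}
\end{table}

Several of our tools have predecessors. Condition (C1) is an oriented form of the Ptolemy condition \cite{HJR}, and it makes the cone of $P$ alcoved, as for polypositroids \cite{LP}. Our folds adapt the dismantling of posets \cite{Rival} to a circle. The insertions that undo them resemble stabilizations of grid diagrams \cite{Cromwell}, and the simplest one is related to the constructions of \cite{BGNST}.

Section~\ref{sec:example} works out an example. Section~\ref{sec:circular} shows that every circular poset can be folded to a point. Section~\ref{sec:necessity} extracts circular posets from toric Bruhat intervals. Section~\ref{sec:realization} reverses the folds inside the Bruhat order and proves Theorem~\ref{thm:A}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:smooth} and~\ref{sec:fano}.

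\section{An example illustrating the idea}\label{sec:example}

Let $v=2143$ and $w=4231$. The atoms of $[v,w]$ are obtained from $v$ by interchanging the values $\{1,3\}$, $\{1,4\}$, $\{2,3\}$ or $\{2,4\}$. We record this as the poset $1,2\prec3,4$. The permutation $wv^{-1}$ is the cycle $(1\,2\,4\,3)$, so we place the elements on a circle in this order. The pairs $\{1,4\}$ and $\{2,3\}$ cross, and the two relations required by (C1) are present. The poset and the circle together determine the fan of $X^v_w$, which is a singular threefold.

Now place the same poset on the circle in the order $1,3,2,4$. Condition (C1) still holds, but (C2) fails. We will see that a Bruhat interval with these data would need both $v^{-1}(1)<v^{-1}(2)$ and $v^{-1}(2)<v^{-1}(1)$.

To rebuild $[2143,4231]$ from its circular poset, we delete a maximal element. What remains is the poset $1,2\prec3$ of the interval $[213,321]$. We then insert one row and one column into the two permutation matrices. The difficulty in general is to show that a suitable element can always be deleted, and that there is always room for the new column in the right place.

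Any oriented noncrossing tree is the Hasse diagram of a circular poset. The varieties of Catalan type come from the increasing ones, which are the left trees of \cite{LMP23}.

\section{Circular posets}\label{sec:circular}

Let $P$ be a poset with $N$ elements on an oriented circle. We write $c(a)=a^+$ for the element following $a$, and $a^-$ for the one preceding it. These are the \emph{neighbors} of $a$. For $a,b\in P$, the symbols $(a,b]$, $[a,b]$, etc.\ denote arcs from $a$ to $b$ in the positive direction. We write $a\pc b$ if $b$ covers $a$. An \emph{ideal} is a lower set and a \emph{filter} is an upper set.

Let $C_P=\operatorname{Cone}(e_a-e_b\mid a\prec b)$. We use the following standard facts \cite{Stanley,PRW}. The root $e_a-e_b$ lies in $C_P$ only if $a\prec b$, and the extreme rays are given by the covers. The faces correspond to the \emph{face partitions} of $P$, which are the partitions into connected blocks with acyclic quotient. The face of $F$ is generated by the relations inside the blocks of $F$. A set $I$ is an ideal if and only if its indicator function $\one_I$ is nonnegative on $C_P$. If $P$ is connected, the facet normals are the $\one_I$ for the proper nonempty ideals $I$ such that $I$ and $P\setminus I$ are connected.

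\begin{definition}\label{def:fan}
For a face partition $F$ of a circular poset $P$, let $\sigma_F$ be the cone generated by the following vectors of the lattice $\Z^P/\Z(1,\dots,1)$:
\begin{itemize}
\item the facet normals $\one_I$ of $C_P$ such that $I$ is a union of blocks of $F$;
\item the vectors $\one_{(a,b]}$ such that $a\pc b$ and $a,b$ lie in one block of $F$.
\end{itemize}
We define $\Sigma_P$ to consist of the cones $\sigma_F$ and their faces. The \emph{base cone} is the cone of the partition into singletons.
\end{definition}

Let $c_F$ permute each block of $F$ cyclically, in the order induced from the circle. Suppose that a face partition $F'$ is obtained from $F$ by merging two blocks $A$ and $B$, with $A$ below $B$. We will see that $A$ and $B$ are complementary arcs of $A\cup B$. The \emph{label} of this step is the pair $(a,b)$ of their first elements.

\begin{definition}\label{def:switch}
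Let $E$ be a union of $2$-connected components of the Hasse diagram of $P$, viewed as a set of edges. An edge on no cycle counts as a component. Let $F$ and $\bar F$ be the partitions of $P$ into the connected components of $E$ and of its complement. The \emph{switch} $P^E$ is the set $P$ with the cyclic permutation $c_{\bar F}c_F^{-1}$ and the following order. It is generated by $a\prec b$ for the labels $(a,b)$ of the steps starting at $F$, and by $b\prec a$ for the labels $(a,b)$ of the steps ending at $F$.
\end{definition}

The proof of Theorem~\ref{thm:A} will show that $P^E$ is again circular.

\begin{definition}
An element $z$ \emph{folds onto} a neighbor $k\neq z$ if one of the following holds in $P$ or in $P^{\op}$:
\begin{enumerate}
\item[(F1)] $z$ is maximal, and $u\preceq k$ for every $u\prec z$;
\item[(F2)] $k$ is the only element covering $z$.
\end{enumerate}
\end{definition}

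In either case, $z\mapsto k$ defines an order-preserving retraction $P\to P\setminus z$.

\begin{lemma}\label{lem:hereditary}
If $P$ is circular and $z$ folds onto $k$, then $P\setminus z$ is circular.
\end{lemma}

\begin{proof}
The retraction shows that $P\setminus z$ is connected, and (C1) is inherited. Suppose that $U\subset P\setminus z$ violates (C2). In case (F1), or in case (F2) with $k\notin U$, the set $U$ is also convex in $P$. In case (F2) with $k\in U$, the set $U\cup z$ is convex in $P$, and we add $z$ to the arc containing $k$. Either way $P$ violates (C2).
\end{proof}

\begin{lemma}\label{lem:local}
Suppose that $P$ is circular and no element folds. Let $a\pc b$, and let $J$ be a nonempty open arc with endpoints $a$ and $b$, in either order. Then $J$ contains two incomparable neighbors, one maximal and one minimal in $P$.
\end{lemma}

\begin{proof}
We may assume that $J$ is minimal among such arcs. List $U=J\cup\{a,b\}$ along the arc as $a=x_0,x_1,\dots,x_r=b$. For $x\in J$ and $o\notin U$, condition (C1) gives
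\begin{equation}\label{eq:outside}
o\prec x\ \Rightarrow\ a\prec x\text{ and }o\prec b,\qquad
x\prec o\ \Rightarrow\ x\prec b\text{ and }a\prec o.
\end{equation}
An element $o\notin U$ lying between two elements of $U$ would therefore satisfy $a\prec o\prec b$. So $U$ is convex. By minimality, its Hasse diagram consists of $a\pc b$ and some of the edges $\{x_i,x_{i+1}\}$.

We claim that every $x\in J$ is maximal or minimal in $P$. We cannot have $a\prec x\prec b$, so by symmetry assume $x\not\prec b$. By \eqref{eq:outside}, the elements covering $x$ are among its two neighbors. If there are none, $x$ is maximal. If there is one, $x$ folds. If there are two, then nothing in $U$ is below $x$, and $x$ is minimal by \eqref{eq:outside}.

Suppose that $x\in J$ is covered by some $o\notin U$. Then $x\prec b$, and $x\not\prec a$ because $a\prec o$. A saturated chain from $x$ to $b$ stays in $U$, avoids $a$, and has no inner element in $J$. Hence $x=x_{r-1}\pc b$. Dually, if $x$ covers an element outside $U$, then $x=x_1$ and $a\pc x_1$. Apart from these two exceptions, every element of $J$ is joined to both of its neighbors, since otherwise it folds by (F2).

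Suppose that an edge $\{x_i,x_{i+1}\}$ is missing. Each of its endpoints in $J$ is exceptional. If both are in $J$, then $r=3$, $a\pc x_1$ and $x_2\pc b$, and $x_1,x_2$ are the required neighbors. Otherwise $r=2$, and by symmetry $a\pc x_1$ and $\{x_1,b\}$ is missing. Then $x_1$ folds onto $b$ by \eqref{eq:outside} and (F1), a contradiction.

Finally, suppose that no edge is missing, so that the Hasse diagram of $U$ is a cycle. If it had a single source, it would consist of two directed paths, each with an inner vertex. Only $a$ and $b$ can be inner vertices, and they lie on the same path. So there are at least two sources. Deleting four alternately oriented edges cuts the cycle into four arcs that violate (C2).
\end{proof}

\begin{proposition}\label{prop:fold}
Every circular poset with at least two elements has an element that folds.
\end{proposition}

\begin{proof}
Suppose not. Consider the pairs $(x,Z)$, where $x$ is maximal or minimal, and $Z$ is an arc that begins or ends at $x$ and contains all elements comparable to $x$. Choose a pair with $Z$ shortest. By symmetry, $x$ is maximal and $Z=[y,x]$. Then $y\prec x$.

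The arc $Z$ is an ideal. Indeed, let $u\prec u'$ with $u'\in Z$ and $u\notin Z$. Either $u'\in\{y,x\}$ or $\{u,u'\}$ crosses $\{y,x\}$. In both cases $u\prec x$, which is impossible.

Since $x$ does not fold, it covers some $a\ne x^-$. By Lemma~\ref{lem:local}, the arc $(a,x)\subset Z$ contains incomparable neighbors $p$ and $q$, with $p$ maximal and $q$ minimal. All elements below $p$ lie in $Z$. They cannot all be on one side of $p$ in $Z$, because $p$ would then have a shorter arc. So some $u\prec p$ lies beyond $q$, as seen from $p$.

Let $q\prec o$. Then $o\ne p,u$, and $\{q,o\}$ does not cross $\{u,p\}$, since otherwise $q\prec p$. Hence $o$ lies between $q$ and $u$ in $Z$. This gives $q$ a shorter arc, a contradiction.
\end{proof}

We call $(j,k)$ a \emph{tight pair} if $j\prec k$ and $(k,j]$ is an ideal. The second condition says equivalently that $(j,k]$ is a filter.

\begin{lemma}\label{lem:last}
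Suppose that $P$ satisfies \textup{(C1)}, that $z=k^+$, and that $I=\{u\mid u\prec z\}$ is nonempty and contained in $\{u\mid u\prec k\}$. Let $j$ be the last element of $I$ in the arc $(z,k)$. Then $(j,k)$ is a tight pair of $P\setminus z$, and $I=\{u\in(z,j]\mid u\prec k\}$.
\end{lemma}

\begin{proof}
If $u\in(z,j)$ and $u\prec k$, then $\{u,k\}$ crosses $\{j,z\}$, so $u\in I$. Suppose that $u\prec u'$ with $u'\in(z,j]$ and $u\in(j,k]$. Either $u'=j$ or $\{u,u'\}$ crosses $\{j,z\}$. Hence $u\in I$, contrary to the choice of $j$. So $(z,j]$ is an ideal of $P\setminus z$.
\end{proof}

\begin{lemma}\label{lem:forest}
A circular poset with $N$ elements has at most $N-1$ tight pairs.
\end{lemma}

\begin{proof}
We show that the tight pairs form a forest. They do not cross: if $j,j',k,k'$ were in cyclic order, the ideal $(k,j]$ would contain $k'$ but not $j'$. Also, $(j,a)$ and $(a,k)$ cannot both be tight. If $a\in(j,k)$, the filter $(j,a]$ would contain $a$ but not $k$. If $a\in(k,j)$, the filter $(a,k]$ would contain $j$ but not $a$.

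Thus a cycle of tight pairs has vertices $a_1,b_1,\dots,a_r,b_r$ in cyclic order, with $r\ge2$ and $a_i\prec b_i\succ a_{i+1}$. It cuts the circle into arcs $A_1,B_1,\dots,A_r,B_r$, where $A_i\ni a_i$ is an ideal and $B_i\ni b_i$ is a filter. Call any such system of arcs and related elements a \emph{saddle}.

If $P$ has a saddle and $z$ folds onto $k$, then $P\setminus z$ has a saddle. This is clear unless $z$ is one of the chosen elements, say $z=b_i$. Then $a_i,a_{i+1}\preceq k$, so $k$ lies in neither of the ideals $A_i,A_{i+1}$. Being a neighbor of $z$, it lies in $B_i$ and can replace $z$. By Lemma~\ref{lem:hereditary} and Proposition~\ref{prop:fold}, we would reach a saddle in a poset with one element.
\end{proof}

\section{From Bruhat intervals to circular posets}\label{sec:necessity}

For $x\in\mathfrak S_N$, put $\mu(x)=(x^{-1}(1),\dots,x^{-1}(N))$. The moment polytope of $X^v_w$ is $Q=\operatorname{Conv}\mu([v,w])$. For the transposition $t_{ab}$ we have
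\begin{equation}\label{eq:edge}
\mu(t_{ab}x)-\mu(x)=\bigl(x^{-1}(b)-x^{-1}(a)\bigr)(e_a-e_b).
\end{equation}
The variety $X^v_w$ is toric if and only if $N-(\ell(w)-\ell(v))$ is the number of cycles of $wv^{-1}$; see \cite{TW} and \cite[Theorem~1.1]{MT}. In this case its fan is the normal fan of $Q$. Moreover, by \cite[Theorem~4.1]{TW} and \cite[Theorem~5.1]{LMP21}, the Bruhat order has the following property.

\begin{itemize}
\item[$(*)$] The vertices of $Q$ form a graded poset with minimum $v$ and maximum $w$. The nonempty faces of $Q$ are the convex hulls of the intervals, and dimension equals length. Adjacent vertices differ by a transposition.
\end{itemize}

By \eqref{eq:edge}, the cone of $Q$ at $v$ is $C_P$ for a poset $P$ on $\{1,\dots,N\}$. Put $c=wv^{-1}$. The next proof uses only $(*)$, so it applies to any order on the vertices of $Q$ with that property.

\begin{proposition}\label{prop:necessary}
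The connected components of $P$ are the cycles of $c$. Each component $P_i$, with the cyclic order given by $c$, is a circular poset. The normal fan of $Q$ is the product of the $\Sigma_{P_i}$.
\end{proposition}

\begin{proof}
Along a maximal chain of an interval $[x,y]$, each new edge leaves the face spanned so far. So the edge directions are linearly independent, and the corresponding transpositions form a forest. The cycles of their product $yx^{-1}$ are the components of this forest. Hence the face $[x,y]$ is parallel to the span of the roots $e_a-e_b$ with $a,b$ in a common cycle of $yx^{-1}$.

The faces containing $v$ are the intervals $[v,x]$. So the vertices $x=x_F$ are indexed by the face partitions $F$, and the blocks of $F$ are the cycles of $x_Fv^{-1}$. Left multiplication by $t_{ab}$ splits a cycle containing $a$ and $b$ into its arcs $[a,b)$ and $[b,a)$. Descending from $w$, as in \cite{Biane}, we obtain
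\[
x_F=c_Fv.
\]
We also see that, when $F'$ merges two blocks $A$ and $B$ of $F$, these are complementary arcs of $A\cup B$. Suppose that $A$ is below $B$. Let $a,b$ be their first elements and $a',b'$ their last elements. By \eqref{eq:edge},
\begin{equation}\label{eq:label}
\mu(x_{F'})-\mu(x_F)=\bigl(v^{-1}(b')-v^{-1}(a')\bigr)(e_a-e_b),\qquad v^{-1}(a')<v^{-1}(b').
\end{equation}
The inequality holds because $\one_A$ is nonnegative on the face $F'$ of $C_P$ and vanishes on the face $F$.

The coordinates of $\mu(x_F)$ in a component of $P$ depend only on the restriction of $F$ to that component. Thus $Q$ is a product, and we may treat each component separately. Assume from now on that $P$ is connected.

Let $a\prec b$ and $a'\prec b'$ cross, and suppose that $a\not\prec b'$. Some facet normal $\one_I$ is negative on $e_a-e_{b'}$. Then $I$ contains $b'$ and $a'$, but neither $a$ nor $b$. This is impossible because $I$ is an arc. So (C1) holds.

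Suppose that $A_1,B_1,A_2,B_2$ violate (C2), and let $a_i$ be the last element of $A_i$. Take the blocks $B_2\cup A_1$, $A_2$ and $B_1$, together with singletons outside $U$. This is a face partition because $U$ is convex. It remains one when we merge $A_2$ with $B_2\cup A_1$. Hence \eqref{eq:label} gives $v^{-1}(a_2)<v^{-1}(a_1)$. Interchanging the indices gives the opposite inequality. So (C2) holds.

The facets of $Q$ through $x_F$ are of two kinds. Those containing $v$ correspond to the facets of $C_P$ containing the face $F$. The others are the intervals $[t_{ab}v,w]$, where $a\pc b$ lie in one block of $F$. The cycles of $ct_{ab}$ are $(a,b]$ and $(b,a]$. So the normal of this facet is $\pm\one_{(a,b]}$, and evaluating on $e_b-e_a$ shows that the inner normal is $\one_{(a,b]}$. Thus the normal cone at $x_F$ is $\sigma_F$.
\end{proof}

\section{From circular posets to Bruhat intervals}\label{sec:realization}

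We draw a pair $(v,w)$ as a \emph{diagram}, with white points $(v(i),i)$ and black points $(w(i),i)$. A point may have both colors. The horizontal and vertical lines through these points are the \emph{rows} and \emph{columns}. Only their relative order matters. We name each white point, its row and its column by the number of that column. The black point in row $k$ is denoted $k^\bullet$. It lies in column $k^+=c(k)$.

For a point $p$ on no row or column, let $d(p)$ be the number of white points southwest of $p$ minus the number of black points southwest of $p$. The rank criterion for the Bruhat order says that $v\le w$ if and only if $d\ge0$, and we always assume this. For a rectangle with corners on no row or column,
\begin{equation}\label{eq:corners}
d(\mathrm{NE})+d(\mathrm{SW})-d(\mathrm{NW})-d(\mathrm{SE})=\#\{\text{white points inside}\}-\#\{\text{black points inside}\}.
\end{equation}
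Reflecting the diagram from left to right and interchanging the colors preserves $d$.

A rectangle is \emph{full} if $d>0$ throughout its interior, wherever $d$ is defined. Write $R(a,b)$ for the rectangle with southwest corner $a$ and northeast corner $b$. White points $a$ and $b$ are \emph{linked} if there are white points $a=a_0,\dots,a_m=b$ with all $R(a_i,a_{i+1})$ full. We call the diagram \emph{toric} if $X^v_w$ is toric.

\begin{lemma}\label{lem:full}
In a toric diagram, $a\prec b$ if and only if $a$ and $b$ are linked. If $c$ is an $N$-cycle, $k^\bullet$ is northwest of $j^\bullet$, and the rectangle between them is full, then $(k,j]$ is an ideal.
\end{lemma}

\begin{proof}
Replacing $a$ and $b$ by the other two corners of $R(a,b)$ lowers $d$ by one on $R(a,b)$. So $R(a,b)$ is full if and only if $v<t_{ab}v\le w$. This implies $a\prec b$ by \eqref{eq:edge}, and it holds for every cover $a\pc b$.

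Similarly, the second hypothesis gives $v\le x<w$ for $x=t_{k^+j^+}w$. The cycles of $xv^{-1}$ are $(k,j]$ and its complement, so $\one_{(k,j]}$ is constant on the facet $[v,x]$. The vector $\mu(w)-\mu(x)$ is a positive multiple of $e_{k^+}-e_{j^+}$. Hence $\one_{(k,j]}$ is the inner normal.
\end{proof}

\begin{lemma}\label{lem:zigzag}
Let $a$ and $b$ be white points with $a$ southwest of $b$, and let $L$ be a vertical line meeting the closed rectangle $R(a,b)$. Suppose that for each $p\in R(a,b)\setminus L$ with $d(p)=0$, there is a white point in the interior of $R(a,b)$ that
\begin{itemize}
\item lies strictly between $p$ and $L$ in the horizontal direction, and
\item is lower than $p$ if $p$ is left of $L$, and higher than $p$ if $p$ is right of $L$.
\end{itemize}
Then $a$ and $b$ are linked.
\end{lemma}

\begin{proof}
We use induction on the number of white points in the interior. If there are none, the rectangle is full. Otherwise, after a half-turn if necessary, some are on $L$ or left of it. Let $u$ be the rightmost of these. Then $R(a,u)$ satisfies the hypothesis for the column of $u$. The rectangle $R(u,b)$ has no zero of $d$ left of $L$, and it satisfies the hypothesis for $L$. So $a$ is linked to $u$, and $u$ is linked to $b$.
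\end{proof}

Let $L$ be a vertical line that is not a column. A \emph{vertical span} is a maximal segment of $L$ on which $d>0$ away from the rows. It runs from some row $j$ up to some row $k$. \emph{Horizontal spans} are defined likewise.

\begin{lemma}\label{lem:span}
In a toric diagram for which $c$ is an $N$-cycle, a vertical span from row $j$ to row $k$ gives a tight pair $(j,k)$.
\end{lemma}

\begin{proof}
Crossing row $i$ upward raises $d$ by one where $i$ is to the left and $i^\bullet$ is to the right. It lowers $d$ by one where $i^\bullet$ is to the left and $i$ is to the right, and it leaves $d$ unchanged elsewhere. Hence $j$ and $k^\bullet$ are left of $L$, while $j^\bullet$ and $k$ are right of $L$. Just inside either end of the span, $d=1$. Also $d\ge1$ just above the segment from $j$ to $j^\bullet$, and just below the segment from $k^\bullet$ to $k$.

Let $p\in R(j,k)$ be right of $L$ with $d(p)=0$. Take the rectangle with southeast corner $p$ whose northwest corner is on $L$ just below row $k$. The left side of \eqref{eq:corners} is at least $1+1-1-0$, so this rectangle contains a white point. Points left of $L$ are treated symmetrically. By Lemmas~\ref{lem:zigzag} and~\ref{lem:full}, we get $j\prec k$.

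The same argument in the reflected diagram joins $k^\bullet$ to $j^\bullet$ by a chain of full rectangles with black northwest and southeast corners. We have $\one_{(k,l]}+\one_{(l,j]}\equiv\one_{(k,j]}$ modulo constants. So Lemma~\ref{lem:full} shows that $\one_{(k,j]}$ is nonnegative on $C_P$.
\end{proof}

We now realize every circular poset. The assertion about spans is what guarantees room for the next insertion.

\begin{proposition}\label{prop:realize}
Every circular poset $P$ with $N$ elements is the poset, with its cyclic order, of a toric diagram of size $N$. The diagram can be chosen so that its vertical spans join at least $N-1$ different pairs of rows, and its horizontal spans join at least $N-1$ different pairs of columns.
\end{proposition}

\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. Transposing a diagram reverses the circle, keeps the order, and interchanges the two kinds of spans. A half-turn reverses the order and keeps the circle. By Proposition~\ref{prop:fold} and these symmetries, we may assume that $z=k^+$ folds onto $k$. Put $I=\{u\mid u\prec z\}$. We may also assume that one of the following holds:
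\begin{enumerate}
\item[(i)] $z$ is maximal and covers only $k$;
\item[(ii)] $z$ is maximal and $\emptyset\ne I\subset\{u\mid u\prec k\}$;
\item[(iii)] $k$ is the only element covering $z$, and $I\ne\emptyset$.
\end{enumerate}
Indeed, (F1) gives (i) or (ii), and (F2) with $I=\emptyset$ is case (i) for $P^{\op}$. By Lemma~\ref{lem:hereditary}, the induction hypothesis gives a diagram for $P'=P\setminus z$. Let $d'$ be its function.

\smallskip\noindent\emph{The insertion.}
Draw a new row $\rho$ just above row $k$. In case (i), draw a new column $L$ to the right of all the old ones. In cases (ii) and (iii), let $(j,k)$ be the tight pair of $P'$ given by Lemma~\ref{lem:last}. The spans of the old diagram give at least $N-2$ tight pairs, and $P'$ has at most $N-2$ by Lemma~\ref{lem:forest}. So there is a vertical span from row $j$ to row $k$. We take its line as the new column $L$. It passes between $k^\bullet$ on the left and $k$ on the right.

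In all cases $d'$ vanishes near the point $q=L\cap\rho$. Add $q$ with both colors, and call the resulting pair $(v'',w'')$. The function $d'$ does not change. Since $d'(q)=0$, there are equally many white and black points northwest of $q$, and likewise southeast of $q$. Hence $\ell(w'')-\ell(v'')=N-2$. The pair is toric, and by Lemma~\ref{lem:full} its poset is $P'$ together with an isolated point.

We now move two points. The new white point on $L$ will be called $z$.
\begin{itemize}
\item In cases (i) and (ii), let $R$ be the rectangle with corners $k^\bullet$ and $q$. Replace these two black points by the other two corners of $R$.
\item In case (iii), let $R$ be the rectangle with corners $q$ and $k$. Replace these two white points by the other two corners of $R$. The upper right one keeps the name $k$.
\end{itemize}
No row meets the interior of $R$. So the new pair $(v,w)$ has $v=v''$ and $w''\lessdot w$ in the first situation, and $v\lessdot v''$ and $w=w''$ in the second. Its function is $d=d'+\one_R\ge0$, and $\ell(w)-\ell(v)=N-1$. Its permutation $c$ is the old cycle with $z$ inserted after $k$. Therefore the new diagram is toric. Let $\widetilde P$ be its poset, which is circular by Proposition~\ref{prop:necessary}.

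\smallskip\noindent\emph{The poset $\widetilde P$ is $P$.}
In cases (i) and (ii), $d$ vanishes just northeast of $z$, so $z$ is maximal. The face $[v,w'']$ shows that $\widetilde P\setminus z=P'$.

In case (iii), $d$ vanishes just northeast of $q$. So $R=R(z,k)$ is the only full rectangle $R(z,b)$, and $k$ is the only element covering $z$. The edges of the face $[v'',w]$ at $v''$ generate the cone $C_{\widetilde P}$ modulo the direction $e_z-e_k$. So identifying $z$ with $k$ turns $\widetilde P$ into $P'$. Since $k$ is the only element covering $z$, this again means $\widetilde P\setminus z=P'$.

It remains to compare $I$ with the set $\widetilde I$ of elements below $z$ in $\widetilde P$. In case (i), $R(k,z)$ is full. Any other rectangle $R(u,z)$ contains points below row $k$ and right of all old columns, where $d=0$. So $z$ covers only $k$, as required.

In cases (ii) and (iii), we claim that $\widetilde I\subset\{u\mid u\prec k\}$. This is clear in case (iii). In case (ii), let $R(u,z)$ be full. Then $u$ is left of $L$ and below row $k$. In the old diagram, $d'>0$ on the part of $R(u,k)$ left of $L$, so this rectangle meets $L$ within the chosen span. The zeros right of $L$ are handled by \eqref{eq:corners}, exactly as in Lemma~\ref{lem:span}. Lemma~\ref{lem:zigzag} gives $u\prec k$, which proves the claim.

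In both cases, the new diagram has a span from row $j$ to row $z$ just left of $L$. It also has a span from row $j$ to row $k$ just right of $L$. By Lemma~\ref{lem:span}, we have $j\in\widetilde I$, and $(k,j]$ is an ideal containing $z$. So $j$ is the last element of $\widetilde I$. Applying Lemma~\ref{lem:last} to $P$ and to $\widetilde P$ gives $I=\widetilde I$.

\smallskip\noindent\emph{Counting spans.}
Every old horizontal span survives on a line that misses $R$. A horizontal line through $R$ carries a span with one end on the new column. This gives at least $N-1$ pairs of columns.

A vertical line through $R$ passes to the right of the old point $k^\bullet$. So no old span on it has its bottom on the old row $k$. Thus every old vertical span either keeps its ends, or has its top raised from the old row $k$ to $\rho$. After identifying $z$ with $k$, we therefore still see every old pair of rows. There is also an additional pair. In case (i) it is $(k,z)$, to the right of all old columns. In cases (ii) and (iii), both $(j,z)$ and $(j,k)$ occur. This completes the induction.
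\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Statements (1) and (2) follow from Propositions~\ref{prop:necessary} and~\ref{prop:realize}, since block sums of permutations realize products.

For (3), let $Q$ realize $P$. Suppose that $Q$ is a nontrivial product. Two edges at $v$ from different factors span a parallelogram. So their transpositions commute, and hence are disjoint. This contradicts the connectedness of $P$. Next, the Hasse diagram is a tree if and only if $C_P$ is simplicial, that is, if and only if $[v,w]$ is Boolean. This is equivalent to smoothness by \cite[Proposition~5.6 and Theorem~5.7]{LMP21}.

Complete toric varieties are isomorphic if and only if their fans are, so we compare fans. The map $-1$ identifies $\Sigma_P$ with $\Sigma_{P^{\op}}$. We claim that an isomorphism between $\Sigma_P$ and $\Sigma_{P'}$ preserving base cones forces $P'\cong P$ or $P'\cong P^{\op}$.

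The formula $\theta(e_a-e_b)=\one_{(a,b]}$ defines a linear map from the root lattice to its dual. For $a\pc b$, this vector is the normal of the only facet containing $t_{ab}v$ but not $v$. So $\theta$ is determined by the fan and its base cone. Since $\langle\theta(\alpha),\alpha\rangle=-1$ for every root $\alpha$, our isomorphism is an isometry of root lattices. Up to sign, it is therefore induced by a bijection $P\to P'$. This bijection preserves the cone $C_P$ and the map $\theta$, and hence both orders. The claim follows.

Let $E,F,\bar F$ be as in Definition~\ref{def:switch}. Then $C_P$ is the direct sum of its faces $F$ and $\bar F$, so $[v,w]\cong[v,x_F]\times[v,x_{\bar F}]$. Reversing the order on the first factor does not change the collection of intervals. The new order thus satisfies $(*)$, with minimum $x_F$ and maximum $x_{\bar F}$. By \eqref{eq:label}, its poset is $P^E$. Proposition~\ref{prop:necessary} shows that $P^E$ is circular and that $\Sigma_{P^E}=\Sigma_P$.

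Conversely, an isomorphism $\Sigma_{P'}\cong\Sigma_P$ transports an order satisfying $(*)$ to the vertices of $Q$. Let $x_F$ be its minimum and $x_{\bar F}$ its maximum. Every facet of $Q$ contains exactly one of these two vertices. Hence every extreme ray of $C_P$ lies in exactly one of the faces $F,\bar F$, and every facet of $C_P$ contains one of them. Since $C_P$ is pointed, the spans of the two faces meet only in $0$. So every cycle of the Hasse diagram lies entirely in one face, and $F,\bar F$ arise from a set $E$ as above. Now apply the claim to $P'$ and $P^E$.
\end{proof}

\section{Smooth toric Richardson varieties in all Lie types}\label{sec:smooth}

Let $\Phi\supset\Phi^+$ be the roots and the positive roots of $G$. Label a cover $x\lessdot s_\gamma x$ by the positive root $\gamma$. We orient the moment polytope so that the corresponding edge points in the direction $\gamma$. We use three known facts.
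\begin{itemize}
\item The variety $X^v_w$ is toric if and only if the labels of one, equivalently every, maximal chain of $[v,w]$ are linearly independent \cite{CS,GH}.
\item In that case, the faces of the moment polytope are given by the subintervals. Each face is a subinterval by \cite[Theorem~7.13]{TW}, and each Richardson subvariety is an orbit closure.
\item The character lattice of the torus acting effectively is generated by the labels of some maximal chain. Up to sign, these are the weights of the Marsh--Rietsch coordinates \cite[Proposition~5.2]{MR}. The chain is obtained by restoring the omitted letters of the positive subexpression from right to left.
\end{itemize}

Let $\beta_1,\dots,\beta_n$ be linearly independent roots. For $S\subset[n]=\{1,\dots,n\}$, let $s_S$ be the product of the reflections $s_{\beta_k}$ for $k\in S$, in increasing order. Write $S_{<k}$ and $S_{>k}$ for the parts of $S$ below and above $k$. For $k\notin S$,
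\begin{equation}\label{eq:gamma}
s_{S\cup k}=s_\gamma s_S,\qquad\text{where }\gamma=s_{S_{<k}}\beta_k\in\beta_k+\textstyle\sum_{j<k}\Z\beta_j.
\end{equation}

\begin{lemma}\label{lem:cube}
Suppose that the $\beta_k$ are positive, and that $S\mapsto x_S=s_Sv$ is an isomorphism from the Boolean lattice onto $[v,w]$. Then $X^v_w\cong Y(\beta)$.
\end{lemma}

\begin{proof}
By \eqref{eq:gamma}, the labels of every maximal chain form a basis of $\bigoplus\Z\beta_k$. So $X^v_w$ is toric with this character lattice, and its polytope is a combinatorial cube. The facets $\{k\notin S\}$ have as normals the dual basis $u_1,\dots,u_n$. The facet $\{k\in S\}$ is parallel to $\beta_j$ for $j<k$ and to $s_{\beta_k}\beta_j$ for $j>k$. Its inner normal takes the value $1$ on $-\beta_k$. This is the vector $u_k^-$ of \eqref{eq:bott}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $X^v_w$ be smooth and toric. Its cone at $v$ is simplicial, so $[v,w]$ is Boolean and the polytope is a combinatorial cube. By \cite[Corollary~3.5]{MP}, $X^v_w$ is the top of a Bott tower $X_n\to\dots\to X_0$. Number the directions of the cube accordingly, and write $x_S$ for its vertices, with $x_\emptyset=v$.

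The curve from $x_S$ to $x_{S\cup k}$ maps isomorphically onto a fiber of $X_k\to X_{k-1}$, and this fiber depends only on $S_{<k}$. So the label of the curve depends only on $k$ and $S_{<k}$. Let $\beta_k$ be the label of $v\lessdot x_{\{k\}}$. Adding the elements of $S$ in decreasing order gives $x_S=s_Sv$, and Lemma~\ref{lem:cube} applies.

Conversely, let $\beta$ be linearly independent, and extend it to a basis $\beta_1,\dots,\beta_r$ of $\R\Phi$. An ordering of this basis defines a positive system, namely the roots whose last nonzero coefficient is positive. We use the two orderings
\[
(\beta_1,\dots,\beta_n,\beta_{n+1},\dots,\beta_r)\qquad\text{and}\qquad(\beta_n,\dots,\beta_1,\beta_{n+1},\dots,\beta_r).
\]
Replacing $\beta$ by a Weyl conjugate does not change $Y(\beta)$. So we may assume that the first positive system is $\Phi^+$. Define $v\in W$ by requiring that the second is $v\Phi^+$, and put $x_S=s_Sv$.

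Fix $k\notin S$, and let $\gamma$ be as in \eqref{eq:gamma}. Then $\gamma\in\Phi^+$. Also $\gamma\in x_S\Phi^+$, because
\[
s_S^{-1}\gamma=s_{S_{>k}}^{-1}\beta_k\in\beta_k+\textstyle\sum_{k<j\le n}\Z\beta_j.
\]
Let $\varepsilon,\varepsilon'\colon\Phi\to\{\pm1\}$ be the sign functions of $\Phi^+$ and $x_S\Phi^+$. From $\sum_\alpha\varepsilon(\alpha)\varepsilon'(\alpha)=|\Phi|-4\ell(x_S)$ and the same identity for $s_\gamma x_S$, we obtain
\[
\ell(x_{S\cup k})-\ell(x_S)=\frac18\sum_{\alpha\in\Phi}\bigl(\varepsilon(\alpha)-\varepsilon(s_\gamma\alpha)\bigr)\bigl(\varepsilon'(\alpha)-\varepsilon'(s_\gamma\alpha)\bigr).
\]
By the choice of the orderings, the first factor vanishes unless $\alpha\in\operatorname{span}(\beta_1,\dots,\beta_k)$. The second vanishes unless $\alpha\in s_S\operatorname{span}(\beta_k,\dots,\beta_n)$. These two subspaces are the images under $s_{S_{<k}}$ of $\operatorname{span}(\beta_1,\dots,\beta_k)$ and $\operatorname{span}(\beta_k,\dots,\beta_n)$. So they meet in $\R\gamma$. Only $\alpha=\pm\gamma$ contribute, and the difference of lengths is $1$.

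The $x_S$ are distinct, since the image of $s_S-1$ is spanned by the $\beta_k$ with $k\in S$. So they form a Boolean subposet of full rank in $[v,w]$, where $w=x_{[n]}$. Every Bruhat interval of length two has exactly two middle elements. Moreover, any two maximal chains of $[v,w]$ are connected by changing one element at a time \cite[\S2.7]{BB}. Hence every maximal chain lies in this subposet, and Lemma~\ref{lem:cube} applies.
\end{proof}

Taking $x_{\{k\}}$ instead of $v$ as the base vertex of the cube replaces $\beta$ by its \emph{flip}
\begin{equation}\label{eq:flip}
(\beta_1,\dots,\beta_{k-1},-\beta_k,s_{\beta_k}\beta_{k+1},\dots,s_{\beta_k}\beta_n).
\end{equation}
Indeed, these are the edge directions at $x_{\{k\}}$, and the vertices are again ordered products of their reflections applied to the base vertex. So flips preserve $Y(\beta)$, and repeated flips make any fixed point the base point.

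\section{Enumeration and Fano varieties}\label{sec:fano}

By Theorems~\ref{thm:A} and~\ref{thm:B}, the indecomposable smooth toric Richardson varieties of type $A$ and dimension $n$ are the $Y(\beta)$ with $\beta$ a sequence of $n$ independent roots of $A_n$.

A \emph{sorting tree} is a directed tree whose arrows carry signs, such that each vertex has at most two incoming arrows and at most one outgoing arrow of each sign. We attach to $\beta$ a graph $\Gamma(\beta)$ on $[n]$. Draw an arrow $j\to k$ whenever $j<k$ and some $e_a$ occurs in $\beta_j$ and $\beta_k$ but in no root between them. Its sign is the coefficient of $e_a$ in $\beta_j$. The graph is connected and has $2n-(n+1)$ arrows, so it is a sorting tree.

Conversely, take a sorting tree and number its vertices so that the arrows increase. Give each vertex two inputs and two outputs, the outputs being marked $+$ and $-$. Those not used by arrows are \emph{free}. Matching the inputs with the outputs at each vertex produces $n+1$ \emph{wires}, each running from a free input to a free output. Put $\beta_k=e_a-e_b$, where $a$ and $b$ are the wires leaving $k$ through $+$ and $-$. Up to renaming the wires, this gives all sequences with the given tree. Changing the matching at $k$ is the flip \eqref{eq:flip}.

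\begin{proposition}\label{prop:trees}
We have $Y(\beta)\cong Y(\beta')$ if and only if $\Gamma(\beta)\cong\Gamma(\beta')$, possibly after reversing all signs.
\end{proposition}

\begin{proof}
The variety does not depend on the matchings. It does not depend on the numbering either, because vertices that share no wire have orthogonal roots. Reversing all signs replaces $\beta$ by $-\beta$ and preserves \eqref{eq:bott}.

Conversely, after flips, an isomorphism of fans preserves the base cones. By \eqref{eq:bott}, it gives a bijection between the $\beta_k$ and the $\beta'_k$ that preserves inner products and the order of each non-orthogonal pair. The resulting isometry of the root lattice is, up to sign, a renaming of the wires. Two roots on one wire are not orthogonal. So the order along each wire is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The classification is Proposition~\ref{prop:trees}. Let $f(t)$ count the sorting trees with a marked free output $+$, and let $g(t)$ count those with a marked free input. Removing the marked vertex gives
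\[
f=t\,(1+g)\bigl(1+2f+2f^2+f(t^2)\bigr),\qquad g=t\,(1+2f)(1+g)^2.
\]
Trees with a marked vertex are counted by $f(1+g)$, and trees with a marked arrow by $2fg$. A directed tree has one more orbit of vertices than of arrows under its automorphism group (cf.~\cite{Otter}). So unmarked trees are counted by $f(1-g)$.

If a tree is isomorphic to its sign reversal, the induced involution of its orbit tree fixes no arrow. It therefore fixes exactly one vertex. At that vertex, the two outputs carry mutually reversed trees, and so do the two inputs. These trees are thus counted by $t(1+f(t^2))(1+g(t^2))$. Hence
\begin{equation}\label{eq:gf}
\sum_{n\ge1}r_nt^n=\tfrac12\Bigl(f(t)\bigl(1-g(t)\bigr)+t\bigl(1+f(t^2)\bigr)\bigl(1+g(t^2)\bigr)\Bigr).
\end{equation}

By \eqref{eq:bott}, the invariant curve in direction $k$ at the base point has anticanonical degree $2+\sum_{j>k}\langle\beta_j,\beta_k^\vee\rangle$. Varying the matchings gives all invariant curves. The variety is Fano if and only if all these degrees are positive. Consider the wire leaving $k$ with sign $\epsilon$. At each later vertex it contributes $+1$ to the sum if it leaves with sign $\epsilon$, and $-1$ otherwise.

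Suppose that $k$ has two outgoing arrows, or begins a path of two arrows with different signs. Choose the matchings so that every contribution is $-1$. Then the degree is at most $0$. Suppose instead that neither configuration occurs in the tree. Then at most one wire from $k$ meets a later vertex, and it ends as soon as it contributes $-1$. So all degrees are positive.

Thus the Fano trees are the binary trees directed toward a root, with constant sign on each of the at most two branches at the root. Up to reversing signs, there are $b_{n+1}$ trees with all signs equal. There are $b_{n+1}-b_n$ with two branches of opposite signs.

For an arrow $k\to j$ of such a tree, match the wire from $k$ with the output of the opposite sign at $j$. Then \eqref{eq:bott} reads $u_k+u_k^-=u_j$. Two children of $j$ with equal signs need opposite matchings, so their sums are the two different rays of direction $j$. At the root, the sum is $0$. These are the primitive relations of the fans of Catalan type \cite[\S\S5--6]{LMP23}. So the $b_{n+1}$ trees with all signs equal give exactly the varieties of Catalan type.
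\end{proof}

The smallest Fano example that is not of Catalan type has $\beta=(e_1-e_2,\,e_3-e_4,\,e_2-e_3)$. It is the Schubert variety $X_{s_1s_3s_2}$, which is $\mathbb P(\mathcal O\oplus\mathcal O(1,1))$ over $\C P^1\times\C P^1$. This example lies in $\mathrm{GL}_4(\C)/B$, so it also corrects the computer check for $\mathfrak S_4$ reported in the arXiv version of \cite{LMP23}.

Our results leave two cases open.

\begin{Question}
What replaces circular posets for singular toric Richardson varieties outside type $A$?
\end{Question}

\begin{Question}
Which toric varieties occur as the Richardson varieties of \cite{GKS,BGS} that are toric only for a torus larger than $\mathbb T$?
\end{Question}

\end{document}
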